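\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\pS}{\widehat{\mathcal S}}
\renewcommand{\O}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PSL}{PSL}
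\DeclareMathOperator*{\colim}{colim}

\title{Finite group actions on the little disks operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homotopy coherent actions of finite groups on the little $n$-disks operad $E_n$. We show that a finite $p$-group acts faithfully exactly when it embeds in $O(n)$, and that Jordan's theorem holds for $E_n$ exactly when $n\le3$. The nonabelian simple groups that act faithfully on $E_4$ are shown to be the groups $\PSL_2(q)$ with $q\ge5$ prime.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the finite symmetries of the little $n$-disks operad $E_n$, and how they compare with those of $\RR^n$.

Write $\Aut(E_n)$ for the space of derived automorphisms of $E_n$. There are maps
\begin{equation}\label{COMPARE EQ}
BO(n)\to B\mathrm{Top}(n)\to B\Aut(E_n)\to B\Aut(S^{n-1}),
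\end{equation}
the last of which restricts to the binary operations $E_n(2)\simeq S^{n-1}$. The first two maps are equivalences for $n\le2$ \cite{Hor17}, whereas Krannich and Kupers \cite{KK24} showed that the second is never an equivalence for $n\ge3$. In that range the rationalization of $E_n$ is understood through graph complexes \cite{FTW17}, and Boavida de Brito and Horel \cite{BH21} constructed an action of the Grothendieck--Teichm\"uller group on the $p$-completion of $E_n$. Neither result says which finite groups act on $E_n$ itself.

By an \emph{action} of a finite group $G$ on $E_n$ we mean a map $BG\to B\Aut(E_n)$. It is \emph{trivial} if it is nullhomotopic, and \emph{faithful} if no nontrivial subgroup acts trivially. The basic finiteness property of a class of finite groups is the \emph{Jordan property}: each group in the class has an abelian subgroup of uniformly bounded index. Jordan proved it for the finite subgroups of $O(n)$, and Ghys asked about it for groups acting on a fixed manifold. For homeomorphisms of $\RR^n$, Csik\'os, Pyber and Szab\'o \cite{CPS22} obtained nilpotent subgroups of bounded index, so that only finitely many nonabelian simple groups act faithfully on a given $\RR^n$. Our main result answers the Jordan question for $E_n$ in every dimension.

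\begin{mainthm}\label{JORDAN THM}
The finite groups that act faithfully on $E_n$ have the Jordan property if and only if $n\le3$. More precisely:
\begin{enumerate}
\item[(i)] for $n\ge4$ and every prime $q\ge5$, the group $\PSL_2(q)$ acts faithfully on $E_n$;
\item[(ii)] no other nonabelian finite simple group acts faithfully on $E_4$;
\item[(iii)] the only nonabelian finite simple group that acts faithfully on $E_3$ is $A_5$.
\end{enumerate}
\end{mainthm}

Thus, for fixed $n\ge4$, all but finitely many of the actions in (i) fail to come from topological actions on $\RR^n$. In contrast, groups of prime power order obey the same restrictions as in the linear case. Below, $\widehat X$ denotes the pro-$p$ completion of $X$.

\begin{mainthm}\label{SMITH THM}
Let a finite group $G$ act on $E_n$, where $n\ge3$.
\begin{enumerate}
\item[(i)] The action is trivial if and only if the induced action on $E_n(2)$ is trivial.
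\item[(ii)] Each Sylow $p$-subgroup $P$ has an $n$-dimensional orthogonal representation $V$ such that $\widehat E_n(k)^{hH}$ has the mod $p$ Betti numbers of $\mathrm{Conf}_k(V^H)$, for all $H\le P$ and $k\ge0$.
\item[(iii)] A subgroup $H\le P$ acts trivially on $E_n$ if and only if it acts trivially on $V$.
\end{enumerate}
In particular, a finite $p$-group acts faithfully on $E_n$ if and only if it embeds in $O(n)$.
\end{mainthm}

The number $\dim V^H$ in (ii) depends only on the $G$-conjugacy class of $H$. Let $\delta_p(G)$ be the least dimension of a faithful orthogonal representation of $P$ with this invariance property. When the Sylow subgroups are abelian, these numbers determine the least dimension of a faithful action up to an error of two.

\begin{mainthm}\label{EXIST THM}
Let $G$ be a finite group and $n\ge3$. If $G$ acts faithfully on $E_n$, then $n\ge\delta_p(G)$ for all $p$. Conversely, if all Sylow subgroups of $G$ are abelian and $n\ge\delta_p(G)+2$ for all $p$, then $G$ acts faithfully on $E_n$.
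\end{mainthm}

The proofs have three ingredients.

First, the spaces $E_n(k)$ are tied to $E_n(2)$ by pushout squares made from the operad structure alone. Homotopy fixed points of $p$-groups preserve pushouts of pro-$p$ spaces, so these squares carry Smith theory from the sphere to all arities.

Second, the pro-$p$ completion of $E_2$ has a symmetry of order $p-1$, of Galois origin, which normalizes the rotations. It does not preserve the orientation of the circle, but this can be corrected by tensoring with a second copy of $\widehat E_2$ carrying the inverse symmetry. This accounts for the two extra dimensions in Theorem \ref{EXIST THM}, and for the threshold $n=4$ in Theorem \ref{JORDAN THM}.

Third, orientation preserving actions chosen independently at each prime can be glued to an action on $E_n$.

Several of these ideas have precedents. Transporting Galois symmetries from $E_2$ to $E_n$ by additivity is due to Boavida de Brito and Horel \cite{BH21}. The use of roots of unity in $\ZZ_p$, and the mixing of primes, go back to Sullivan \cite{Sul74} and Zabrodsky. Homotopy actions on spheres, that is, maps to the last term of \eqref{COMPARE EQ}, were studied by Grodal and Smith \cite{GS}. What is new here is the passage between the sphere and the integral operad. We are not aware of an earlier treatment of finite group actions on $E_n$ for $n\ge3$, or of a printed formulation of the Jordan question for it.

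We stress that our results concern the groups that act. We do not classify the actions, and in particular we do not prove that every action of a $p$-group is equivalent to a linear one.

\subsection{Outline}

Background on operads and pro-$p$ spaces is collected in \S\ref{PRELIM SEC}. In \S\ref{SMITH SEC} we prove Theorem \ref{SMITH THM}. In \S\ref{CONS SEC} we prove Theorem \ref{EXIST THM}, assuming Lemma \ref{KEY LEM} on tensor products of completed operads, and in \S\ref{JORDAN SEC} we deduce Theorem \ref{JORDAN THM}. Lastly, \S\ref{KEY SEC} contains the proof of Lemma \ref{KEY LEM}.

\section{Operads and completions}\label{PRELIM SEC}

This section fixes conventions and states the known results on homotopy fixed points that we use. We work in $\infty$-categories throughout, so all limits and colimits are homotopical.

\subsection{Operads and actions}

Let $\Psi$ be the category of one-colored symmetric operads in sets that are free on finitely many operations. For an $\infty$-category $\mathcal C$, let $\Op(\mathcal C)$ consist of the functors $\Psi^{op}\to\mathcal C$ that preserve finite products. For $\mathcal C$ the $\infty$-category of spaces we write simply $\Op$. This is the homotopy theory of one-colored simplicial operads \cite{Ber06}, cf. \cite[\S2]{Hor17}, and its limits and sifted colimits are computed aritywise. Nullary operations are allowed, and $E_n(0)\simeq E_n(1)\simeq *$.

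An action of a group $G$ is a functor out of $BG$. Note that an action on $X$ is trivial whenever $X^{hG}\to X$ is an equivalence, since this map is equivariant for the trivial action on its source.

We write $X_p$ for the Bousfield--Kan $p$-completion and $X_\QQ$ for the rationalization. For $n\ge3$ the spaces $E_n(k)$ are simply connected and of finite type. Hence any $\O\simeq E_n$ fits into a natural pullback square of operads
\begin{equation}\label{ARITH EQ}
\begin{tikzcd}
\O\ar{r}\ar{d}&\prod_p\O_p\ar{d}\\
\O_\QQ\ar{r}&\big(\prod_p\O_p\big)_\QQ.
\end{tikzcd}
\end{equation}

\begin{definition}
Let $n\ge3$, and let $\O$ be $E_n$ or $(E_n)_p$. An action on $\O$ is \emph{oriented} if it is trivial on $\pi_{n-1}\O(2)$.
\end{definition}

\begin{lemma}\label{ORIENT LEM}
An oriented action is trivial on $\pi_*\O(k)$ and on $H^*(\O(k);\FF_p)$ for all $k$.
\end{lemma}

\begin{proof}
The maps $\O(k)\to\O(2)$ that forget all but two inputs are equivariant. They induce an isomorphism $\pi_{n-1}\O(k)\cong\bigoplus_{i<j}\pi_{n-1}\O(2)$, and the classes pulled back along them generate the cohomology ring. This handles $\pi_{n-1}$ and $H^*$.

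The Fadell--Neuwirth fibrations $E_n(k)\to E_n(k-1)$ have sections, and their fibers are wedges of $(n-1)$-spheres. So there is a map $w$ from a finite wedge of $(n-1)$-spheres to $E_n(k)$ that is onto on all homotopy groups, and the same then holds for $w_p$. A self-map $\varphi$ of $\O(k)$ that is the identity on $\pi_{n-1}$ satisfies $\varphi w\simeq w$ (resp. $\varphi w_p\simeq w_p$), and is therefore the identity on $\pi_*$.
\end{proof}

\subsection{Pro-$p$ spaces}

Fix a prime $p$. From now on $H^*$ has coefficients in $\FF_p$.

A space is \emph{$p$-finite} if it is truncated, has finitely many components, and its homotopy groups are finite $p$-groups. Let $\pS$ be the $\infty$-category of pro-objects in $p$-finite spaces, with cohomology defined as the colimit of the levelwise cohomologies. We use the following standard facts, cf. \cite{Mor96}, \cite[\S3]{Lur11}, \cite[\S2]{BH21}.
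\begin{itemize}
\item Cochains on $\pS$ detect equivalences, send colimits to limits, and satisfy the K\"unneth formula.
\item The completion $X\mapsto\widehat X$ preserves cohomology, colimits, and finite products of spaces of finite type.
\item Its right adjoint $\Mat$ takes the limit of a pro-object. For simply connected $X$ of finite type one has $\Mat\widehat X\simeq X_p$.
\end{itemize}

For a finite $p$-group $P$, a \emph{$P$-object} is a pro-object in $p$-finite spaces with $P$-action. The completion of a $P$-space is naturally a $P$-object. We form $X_{hP}$ and $X^{hP}$ levelwise. The latter is the limit of the underlying diagram $BP\to\pS$, so it commutes with products and with $\Mat$.

For $E$ elementary abelian, a \emph{linear form} is a nonzero class in $H^1(BE)$ if $p=2$, and the Bockstein of such a class if $p$ is odd.

\begin{theorem}[\cite{Lan92}, \cite{Mor96}, \cite{DW91}]\label{LANNES THM}
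\leavevmode
\begin{enumerate}
\item[(i)] The functor $(-)^{hP}$ from $P$-objects to $\pS$ preserves finite coproducts, as well as those squares that are pushouts in $\pS$.
\item[(ii)] If $E$ is elementary abelian and $X$ is an $E$-object with $H^*X$ finite dimensional, then $H^*(X_{hE})\to H^*(BE)\otimes H^*(X^{hE})$ becomes an isomorphism after inverting the linear forms.
\end{enumerate}
\end{theorem}

Indeed, Lannes and Morel identify $H^*(X^{hE})$ with $\mathrm{Fix}\,H^*(X_{hE})$. Part (i) for $E$ is then the exactness of $\mathrm{Fix}$, and the general case follows by induction along a central series. See also \cite[Lectures 29 and 30]{Lur07}. Part (ii) is the Dwyer--Wilkerson localization theorem for unstable modules that are finitely generated over $H^*(BE)$.

\begin{example}\label{LINEAR EX}
For a representation $V$ of $P$, induction on equivariant cells using (i) gives $\widehat{S(V)}{}^{hP}\simeq\widehat{S(V^P)}$. In particular, if $P$ acts nontrivially on $V$, then it acts nontrivially on $S(V)$ and on $S(V)_p$.
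\end{example}

\section{Smith theory for the little disks}\label{SMITH SEC}

In this section we prove Theorem \ref{SMITH THM}. We treat the sphere in \S\ref{SPHERE SEC}, the completed operad in \S\ref{FIX SEC}, and the integral operad in \S\ref{DETECT SEC}.

\subsection{Dimension functions}\label{SPHERE SEC}

Call $X\in\pS$ a \emph{sphere of rank $d$} if the relative cohomology $H^*(*,X)$ is one dimensional and concentrated in degree $d$. Thus $\widehat{S(V)}$ has rank $\dim V$. A \emph{$P$-sphere} is a $P$-object that is a sphere.

For a $P$-sphere $X$, the $H^*(BP)$-module $H^*(BP,X_{hP})$ is free on a Thom class $U_X$. A map $f\colon Y\to X$ of $P$-spheres therefore has an \emph{Euler class} $e(f)\in H^*(BP)$, defined up to a nonzero scalar by $f^*U_X=e(f)U_Y$. Its degree is the difference of the ranks. It is multiplicative in $f$ and natural in $P$.

The next result is the homotopical form of a theorem of Dotzel and Hamrick. We include the classical Euler class argument, since its formulas are needed in \S\ref{JORDAN SEC}.

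\begin{proposition}[{cf. \cite{DH81}, \cite{GS}}]\label{DIM PROP}
Let $X$ be a $P$-sphere. Then $X^{hH}$ is a sphere for each $H\le P$, say of rank $d(H)$, and there is an orthogonal representation $V$ with $d(H)=\dim V^H$ for all $H$. If $d(H)=d(1)$, then $X^{hH}\to X$ is an equivalence.
\end{proposition}

\begin{proof}
For $E$ elementary abelian, Theorem \ref{LANNES THM}(ii) shows that $X^{hE}$ is a sphere and that $e(X^{hE}\to X)$ divides a product of linear forms. In particular this class is not nilpotent, so $d(E)\le d(1)$. If equality holds, the class is a nonzero scalar and $X^{hE}\to X$ is an equivalence. Induction along subnormal series now gives the first and last claims, and shows that $d$ is order reversing. It is clearly conjugation invariant.

By \cite{DH81}, \cite[III.5.13]{tD87}, such a nonnegative function is the dimension function of a representation provided that it satisfies the Borel--Smith conditions. These are conditions on sections $K/H$ of $P$. Replacing $P$ by $K/H$ and $X$ by $X^{hH}$, they read as follows.
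\begin{enumerate}
\item[(a)] If $P$ has odd order $p$, then $d(1)-d(P)$ is even.
\item[(b)] If $P$ is cyclic of order $4$ (resp. generalized quaternion), with subgroup $Z$ of order $2$, then $d(1)-d(Z)$ is divisible by $2$ (resp. $4$).
\item[(c)] If $P\cong(\ZZ/p)^2$, then $d(1)-d(P)=\sum_{|Z|=p}\big(d(Z)-d(P)\big)$.
\end{enumerate}
Condition (a) holds because odd degree classes are nilpotent. In (b), the class $e(X^{hZ}\to X)\in H^*(BP)$ restricts nontrivially to $Z$, and this restriction map vanishes in degrees not divisible by $2$ (resp. $4$).

For (c), work in the polynomial ring obtained from $H^*(BP)$ by killing nilpotents, and let $u_Z$ be a linear form that vanishes on $Z$. Up to a nonzero scalar,
\begin{equation}\label{BOREL EQ}
e(X^{hP}\to X)=\prod_{|Z|=p}u_Z^{a_Z}
\end{equation}
for some exponents $a_Z$. For each $Z$ this class factors as $e(X^{hP}\to X^{hZ})\,e(X^{hZ}\to X)$. The first factor is a non-nilpotent class inflated from $P/Z$, and hence a scalar multiple of a power of $u_Z$. The second is not nilpotent on $Z$, and hence prime to $u_Z$. So $u_Z^{a_Z}$ has degree $d(Z)-d(P)$, and (c) follows.
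\end{proof}

\subsection{Fixed point operads}\label{FIX SEC}

Let $\O$ be an operad in spaces or in $\pS$ with $\O(0)\simeq\O(1)\simeq*$. For $k\ge1$, associativity gives a natural square
\begin{equation}\label{COH EQ}
\begin{tikzcd}
\coprod_{i=1}^k\O(k)\times\O(2)\ar{r}\ar{d}&\O(k+1)\ar{d}\\
\coprod_{i=1}^k\O(k)\ar{r}&\O(k).
\end{tikzcd}
\end{equation}
On the $i$-th summand, the top map inserts a binary operation at the $i$-th input and labels its second input $k+1$. The right map forgets that input, the left map is the projection, and the bottom map is the fold map.

\begin{definition}
We call $\O$ \emph{disk-like} if $\O(0)\simeq\O(1)\simeq*$ and \eqref{COH EQ} is a pushout for all $k\ge1$.
\end{definition}

This is a close relative of Lurie's coherence condition \cite[\S3.3.1]{Lur17}. The operad $E_n$ is disk-like. Indeed, one may check this on fibers over $E_n(k)$, where it says that the complement of $k$ points in $\RR^n$ becomes contractible after coning off a small sphere around each point.

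\begin{lemma}\label{DISK LEM}
\leavevmode
\begin{enumerate}
\item[(i)] A map of disk-like operads in $\pS$ that is an equivalence in arity $2$ is an equivalence.
\item[(ii)] If $\O\in\Op(\pS)$ is disk-like and $\O(2)$ is a sphere of rank $d$, then $\O(k)$ has the Betti numbers of $\mathrm{Conf}_k(\RR^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on $k$, applying the five lemma to the Mayer--Vietoris sequences of \eqref{COH EQ}.

In (ii), if $d=0$ then $\O(2)$ is empty, and so is $\O(k)$ for $k\ge2$. Suppose $d\ge1$. The map $H^*\O(k)\to H^*\O(k+1)$ is injective, since its composite with the map to $H^*(\O(k)\times\O(2))$ is. By \eqref{COH EQ} its cokernel is a sum of $k$ copies of $H^*\O(k)$, shifted by $d-1$. Hence $\O(k)$ has Poincar\'e polynomial $\prod_{j=1}^{k-1}(1+jt^{d-1})$, as does $\mathrm{Conf}_k(\RR^d)$.
\end{proof}

Given an action of $G$ on $\O\simeq E_n$ and a $p$-subgroup $H$, we henceforth write $d(H)$ for the rank of $\widehat\O(2)^{hH}$. It depends only on the $G$-conjugacy class of $H$.

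\begin{proposition}\label{FIX PROP}
Let $n\ge3$. Then $\widehat\O(k)^{hH}$ has the Betti numbers of $\mathrm{Conf}_k(\RR^{d(H)})$. If $d(H)=n$, then $(\O_p)^{hH}\to\O_p$ is an equivalence.
\end{proposition}

\begin{proof}
The operad $\widehat\O$ is disk-like, and so is $\widehat\O^{hH}$ by Theorem \ref{LANNES THM}(i). The first claim is thus Lemma \ref{DISK LEM}(ii). If $d(H)=n$, then $\widehat\O^{hH}\to\widehat\O$ is an equivalence by Proposition \ref{DIM PROP} and Lemma \ref{DISK LEM}(i). Now apply $\Mat$.
\end{proof}

\subsection{Detecting trivial actions}\label{DETECT SEC}

One more lemma is needed to pass from Sylow subgroups to the whole group.

\begin{lemma}\label{AVERAGE LEM}
Let $\Lambda$ be $\ZZ_{(p)}$ or $\QQ$, let $G$ be finite, and let $X$ be a simply connected $G$-space whose homotopy groups are $\Lambda$-modules with trivial action. Suppose that $P\le G$ has index invertible in $\Lambda$, and that $X^{hH}\to X$ is an equivalence for all $H\le P$. Then $X^{hG}\to X$ is an equivalence.
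\end{lemma}

\begin{proof}
Let $Y=G/P$. The simplicial set $Y^{\bullet+1}$ is contractible, so $X^{hG}$ is the totalization of $T^\bullet=\Map(Y^{\bullet+1},X)^{hG}$. Each $T^s$ is a product of spaces $X^{hH}\simeq X$, one for each orbit of $Y^{s+1}$. Thus $T^s$ is simply connected, and
\[
\pi_jT^\bullet\cong\mathrm{Hom}_{\Lambda G}\big(\Lambda[Y^{\bullet+1}],\pi_jX\big).
\]
Inserting the average of the elements of $Y$ as a new first coordinate is an equivariant contraction of the augmented complex $\Lambda[Y^{\bullet+1}]\to\Lambda$. So the cohomology of $\pi_jT^\bullet$ is $\pi_jX$, concentrated in degree zero. By induction on the Postnikov tower of $T^\bullet$, the map $\mathrm{Tot}\,T^\bullet\to T^0\simeq X$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SMITH THM}]
Part (ii) combines Propositions \ref{DIM PROP} and \ref{FIX PROP}.

We next claim that an oriented action on $\O\simeq E_n$ is trivial provided that $d(P)=n$ for all Sylow subgroups $P$. By Lemma \ref{ORIENT LEM}, the group $G$ acts trivially on the homotopy groups of each corner of \eqref{ARITH EQ}. Lemma \ref{AVERAGE LEM} applies to each $\O_p(k)$ by Proposition \ref{FIX PROP}. It applies to the two rational corners with $P=1$. Since homotopy fixed points preserve limits, $\O^{hG}\to\O$ is an equivalence, which proves the claim.

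If the action on $\O(2)$ is trivial, then the hypotheses of the claim hold by Example \ref{LINEAR EX}. This gives (i).

For (iii), if $H$ acts trivially on $\O$ then $\dim V^H=d(H)=n$. Conversely, if $d(H)=n$ then $H$ acts trivially on $\O_p$ by Proposition \ref{FIX PROP}. Its action on $\O$ is therefore oriented, and the claim applies to $H$.

Finally, (iii) shows that a $p$-group acting faithfully embeds in $O(n)$, and the converse is Example \ref{LINEAR EX}.
\end{proof}

\section{The construction of actions}\label{CONS SEC}

This section proves Theorem \ref{EXIST THM}, granting Lemma \ref{KEY LEM}. We reduce to one prime at a time in \S\ref{GLUE SEC}, build the basic actions on $\widehat E_2$ in \S\ref{ROT SEC}, and multiply them together in \S\ref{EXIST SEC}. Throughout, $n\ge3$.

\subsection{Reduction to a single prime}\label{GLUE SEC}

\begin{definition}
An action of $G$ on $(E_n)_p$ is \emph{$p$-faithful} if it is oriented and every subgroup of order $p$ acts nontrivially on the space $E_n(2)_p$.
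\end{definition}

\begin{lemma}\label{GLUE LEM}
If a finite group $G$ has a $p$-faithful action on $(E_n)_p$ for every prime $p$ dividing $|G|$, then it has a faithful action on $E_n$.
\end{lemma}

\begin{proof}
Use the trivial action at the remaining primes. This gives actions on the right column of \eqref{ARITH EQ}. Let $\mathcal A$ be the bottom right corner. By Lemmas \ref{ORIENT LEM} and \ref{AVERAGE LEM}, the map $\mathcal A^{hG}\to\mathcal A$ is an equivalence. Hence $(E_n)_\QQ\to\mathcal A$ lifts to $\mathcal A^{hG}$, that is, it can be made equivariant for the trivial action on its source. The pullback is an action on $E_n$ whose $p$-completions are the given actions. No subgroup of prime order acts trivially, so it is faithful.
\end{proof}

\begin{lemma}\label{EXTEND LEM}
Let $\Gamma\to G$ be a homomorphism from a discrete group to a finite group that induces an isomorphism on mod $p$ homology. Then every oriented action of $\Gamma$ on $(E_n)_p$ is pulled back from an oriented action of $G$.
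\end{lemma}

\begin{proof}
Let $X$ be a value of the functor $(E_n)_p$ on $\Psi^{op}$. It is connected and $p$-complete, and $\Gamma$ acts trivially on its mod $p$ homology by Lemma \ref{ORIENT LEM}. By the fiber lemma \cite[II.5.1]{BK72}, the map $X_{h\Gamma}\to B\Gamma$ is pulled back from $(X_{h\Gamma})_p\to(B\Gamma)_p$. This is natural in $X$, so the functor $B\Gamma\to\Op$ extends over $(B\Gamma)_p\simeq(BG)_p$. Restrict it to $BG$.

The group $\pi_1(BG)_p$ is the largest $p$-group quotient of $G$. The map from $\Gamma$ to it is onto on mod $p$ abelianizations, and hence onto. So the new action is oriented.
\end{proof}

\subsection{Rotations and Galois symmetries}\label{ROT SEC}

Let $p$ be odd, and let $\mu\cong\FF_p^\times$ be the group of $(p-1)$-st roots of unity in $\ZZ_p$. It acts by multiplication on $C=\ZZ/p^j$ for each $j\ge0$.

\begin{proposition}\label{ROT PROP}
The group $C\rtimes\mu$ acts on $\widehat E_2\in\Op(\pS)$ in such a way that:
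\begin{enumerate}
\item[(i)] the $C$-action on $\widehat E_2(2)$ is the completion of a free rotation action on the circle;
\item[(ii)] each $a\in\mu$ acts on the first mod $p$ homology group of $\widehat E_2(2)$ as multiplication by $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the operad in groupoids $\PaB$ of parenthesized braids with strict unit, whose nerve is equivalent to $E_2$ \cite{Hor17}. The groupoid $\PaB(k)$ is connected, has finitely many objects, and has the pure braid group $PB_k$ as automorphism group. Let $\PaB_s$ be the quotient by the $s$-th terms of the lower exponent-$p$ central series. Pure braid groups have the same mod $p$ cohomology as their pro-$p$ completions, so the nerves of the tower $(\PaB_s)_s$ represent $\widehat E_2$, cf. \cite[\S3]{BH21}.

Let $\mathrm{GT}_p$ be the profinite group of continuous automorphisms of $\lim_s\PaB_s$ that fix all objects. Its action on the completion $\ZZ_p$ of $PB_2$ defines a character $\chi\colon\mathrm{GT}_p\to\ZZ_p^\times$. This character is onto, because the cyclotomic character of $\mathrm{Gal}(\overline\QQ/\QQ)$ factors through it \cite{Dri91}, \cite{Iha94}, cf. \cite{BH21}.

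The kernel of $\chi$ modulo $p$ is a pro-$p$ group. Indeed, it acts trivially on $H_1(PB_k;\FF_p)=\bigoplus_{i<j}H_1(PB_2;\FF_p)$, and hence through a $p$-group on the automorphism group of any object of $\PaB_s(k)$. Moreover, the automorphisms of $\PaB_s(k)$ that fix the objects and one automorphism group form a $p$-group. By the Schur--Zassenhaus theorem, $\mathrm{GT}_p$ thus has a subgroup that $\chi$ maps isomorphically onto $\mu$. We identify it with $\mu$.

For an object $x$ of $\PaB(k)$, let $z_x\in\Aut(x)$ be the full twist. These form a natural automorphism of the identity, compatible with permutations and satisfying $z_{x\circ_iy}=z_x\circ_iz_y$. They therefore define an action of the simplicial group $K(\ZZ_p,1)$ on the nerves of the $\PaB_s$. For $a\in\mu$ one has $a(z_x)=z_x^a$. This holds in arity $2$ by the definition of $\chi$, and in higher arities because all objects are composites of binary ones. So $K(\ZZ_p,1)\rtimes\mu$ acts on $\widehat E_2$.

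The extension of $\mu$-modules $0\to\ZZ_p\xrightarrow{p^j}\ZZ_p\to C\to0$ gives a $\mu$-equivariant map of connective spectra $C\to\Sigma\ZZ_p$, and hence a map of groups in spaces $C\rtimes\mu\to K(\ZZ_p,1)\rtimes\mu$. This is the required action, and (ii) holds by construction. Its restriction to $C$ is the completion of the action defined in the same way using $\ZZ$ in place of $\ZZ_p$. Since $z_x$ generates $PB_2$, the group $K(\ZZ,1)$ acts on the circle $E_2(2)$ by translation, which gives (i).
\end{proof}

\subsection{Abelian Sylow subgroups}\label{EXIST SEC}

To combine these actions we need a tensor product for completed little disks operads. The following is proved in \S\ref{KEY SEC}. Here $X*Y$ denotes the join, that is, the pushout of $X\leftarrow X\times Y\to Y$.

\begin{lemma}\label{KEY LEM}
There is a full subcategory $\mathcal T$ of a symmetric monoidal $\infty$-category, closed under binary tensor products, and a functor $L\colon\mathcal T\to\Op(\pS)$, such that:
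\begin{enumerate}
\item[(i)] each $A\in\mathcal T$ has a dimension $m\ge1$ with $LA\simeq\widehat E_m$, all such $m$ occur, and dimensions add under $\otimes$;
\item[(ii)] every group action on $\widehat E_2$ lifts to an action on an object of $\mathcal T$;
\item[(iii)] there is a natural equivalence $L(A\otimes B)(2)\simeq LA(2)*LB(2)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{LOCAL PROP}
Suppose that a Sylow $p$-subgroup $P$ of $G$ is abelian and nontrivial, and that $n\ge\delta_p(G)+2$. Then $G$ has a $p$-faithful action on $(E_n)_p$.
\end{proposition}

\begin{proof}
Let $N=N_G(P)$. By Swan's theorem \cite{Swa60}, the inclusion $N\to G$ is a mod $p$ homology isomorphism. Every subgroup of order $p$ is conjugate into $P$, so by Lemma \ref{EXTEND LEM} it suffices to construct a $p$-faithful action of $N$.

Let $V$ be a representation of $P$ realizing $\delta_p(G)$, and let $v_K$ be the total dimension of its irreducible summands with kernel $K$. Since $\dim V^H=\sum_{K\ge H}v_K$, the function $K\mapsto v_K$ is $N$-invariant. Hence so is the set
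\[
\mathcal K=\{K<P\mid v_K>0\}.
\]
Each quotient $C_K=P/K$ with $K\in\mathcal K$ is cyclic, and the members of $\mathcal K$ have trivial intersection. Let $N_K\ge P$ be the stabilizer of $K$ in $N$. By the Schur--Zassenhaus theorem, $N_K/K\cong C_K\rtimes M_K$ with $M_K$ of order prime to $p$.

Suppose first that $p=2$. Then $M_K$ centralizes $C_K$, so a faithful irreducible real representation of $C_K$ extends to $N_K$. Induce these to $N$, for one $K$ in each orbit, and take the sum. The result is faithful on $P$ and has dimension at most $\dim V$. Adding its determinant and a trivial summand gives a homomorphism $N\to SO(n)$, and hence a $2$-faithful action by Example \ref{LINEAR EX}.

Now let $p$ be odd, so that $2|\mathcal K|\le\dim V\le n-2$. The group $M_K$ acts on $C_K$ through $\mu$, so there is a homomorphism $N_K\to C_K\rtimes\mu$ extending $P\to C_K$. Proposition \ref{ROT PROP} and Lemma \ref{KEY LEM}(ii) give an object $A_K\in\mathcal T$ of dimension $2$ with an action of $N_K$. Tensor induction produces an object with $N$-action
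\[
A=\bigotimes_{[K]\in\mathcal K/N}\ \bigotimes_{N/N_K}A_K.
\]
After tensoring with an object with trivial action if necessary, we may assume that $A$ has dimension $n-2$.

The group $N$ acts on the top mod $p$ homology of the sphere $LA(2)$ through a character $\theta\colon N\to\FF_p^\times\cong\mu$. Let $B$ be the object of dimension $2$ obtained from Proposition \ref{ROT PROP} with $C=0$, on which $N$ acts through $\theta^{-1}$. Put
\[
\O=\Mat L(A\otimes B)\simeq(E_n)_p.
\]
By Lemma \ref{KEY LEM}(iii), $N$ acts trivially on the mod $p$ homology of $\O(2)$. So it acts on $\pi_{n-1}\O(2)=\ZZ_p$ through a finite subgroup of the torsion free group $1+p\ZZ_p$. Thus the action is oriented.

Lastly, restrict to $P$. The action on $B$ becomes trivial, and each tensor induced object becomes the tensor product of the conjugates of $A_K$. By Lemma \ref{KEY LEM}(iii) and Proposition \ref{ROT PROP}(i) one has $\O(2)\simeq S(W)_p$ as $P$-spaces, where $W$ is the sum of a trivial representation and one plane with kernel $K$ for each $K\in\mathcal K$. Since $W$ is faithful, the action is $p$-faithful by Example \ref{LINEAR EX}.
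\end{proof}

\begin{proof}[Proof of Theorem \ref{EXIST THM}]
For a faithful action, the representation in Theorem \ref{SMITH THM} is faithful and its dimension function is invariant under conjugation in $G$. Hence $n\ge\delta_p(G)$. The converse follows from Proposition \ref{LOCAL PROP} and Lemma \ref{GLUE LEM}.
\end{proof}

\section{Simple groups and the Jordan property}\label{JORDAN SEC}

We now prove Theorem \ref{JORDAN THM}, treating its assertions in turn.

\subsection{The groups $\PSL_2(q)$}

\begin{proposition}\label{PSL PROP}
For $q\ge5$ prime and $n\ge4$, the group $G=\PSL_2(q)$ acts faithfully on $E_n$.
\end{proposition}

\begin{proof}
For odd $p$ the Sylow $p$-subgroups are cyclic. Hence $\delta_p(G)\le2$, and Proposition \ref{LOCAL PROP} applies. By Lemma \ref{GLUE LEM} it remains to treat $p=2$.

Let $\Delta$ be the order complex of the nontrivial elementary abelian $2$-subgroups of $G$. It is a graph, and $\Delta_{hG}\to BG$ is a mod $2$ homology isomorphism because this collection of subgroups is ample \cite{Dwy97}. All involutions of $G$ are conjugate, and their centralizers are dihedral. The normalizer of a four-group is $A_4$ or $S_4$, and permutes its three involutions transitively. Thus $\Delta/G$ is a tree, and $\Delta_{hG}=B\Gamma$ for $\Gamma$ the amalgam of a tree of groups. The vertex groups are dihedral, $A_4$ or $S_4$, and the edge groups are dihedral of order $4$ or $8$.

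Each vertex group embeds in $SO(3)$, and any two embeddings of an edge group in $SO(3)$ are conjugate. Hence there is a homomorphism $\Gamma\to SO(3)\le SO(n)$ that is injective on vertex groups. Lemma \ref{EXTEND LEM} turns it into an oriented action of $G$ on $(E_n)_2$. Every involution of $G$ is conjugate into a vertex group, so the action is $2$-faithful.
\end{proof}

\begin{remark}
The $q$-adic step is where linear actions do not suffice. A nontrivial representation of $\ZZ/q$ that is invariant under its normalizer in $G$ has dimension at least $(q-1)/2$. Proposition \ref{LOCAL PROP} only asks for the \emph{dimension function} to be invariant.
\end{remark}

\subsection{Dimensions three and four}

\begin{lemma}\label{SIGN LEM}
Let $G$ act faithfully on $E_3$, and let $Z\le G$ have odd prime order $p$. Then $N_G(Z)$ acts on $Z$ through $\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $X=\widehat E_3(2)$. By Theorem \ref{SMITH THM} we have $d(Z)=1$. So $X^{hZ}$ consists of two points, and $e=e(X^{hZ}\to X)$ generates $H^2(BZ)$. An element $g\in N_G(Z)$ acts compatibly on $BZ$ and on the Borel constructions of $X$ and $X^{hZ}$. It multiplies the Thom class of $X$ by $\pm1$, since it comes from a self-equivalence of $S^2$. It also multiplies the Thom class of $X^{hZ}$ by $\pm1$, since it permutes the two points. Hence $g^*e=\pm e$.
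\end{proof}

\begin{proposition}\label{SIMPLE PROP}
Let $G$ be a nonabelian finite simple group acting faithfully on $E_n$, with $n=3$ or $4$. Then $G\cong\PSL_2(q)$ for a prime $q\ge5$, and $q=5$ if $n=3$.
\end{proposition}

\begin{proof}
The action is oriented, since $G$ is perfect. Let $P$ be a Sylow $2$-subgroup, embedded in $O(n)$ by Theorem \ref{SMITH THM}. It is not cyclic, by the theorems of Burnside and Feit--Thompson. For $g\in P$ one has
\[
\det g=(-1)^{d(\langle g^2\rangle)-d(\langle g\rangle)},
\]
so $\det$ is constant on $G$-conjugacy classes. By the focal subgroup theorem it is trivial on $P\cap[G,G]=P$. Thus $P\le SO(n)$, and if $n=3$ then $P$ is dihedral. (We count the four-group as dihedral.)

Let $n=4$. If $-1\in P$, then $-1$ is the only involution of $P$ with no nonzero fixed vector, so it is not conjugate in $G$ to any other element of $P$. By Glauberman's $Z^*$-theorem \cite{Gla66}, a nonabelian simple group has no such involution. Hence $-1\notin P$. A central involution of $P$ then has two $2$-dimensional eigenspaces, so $P\le S(O(2)\times O(2))$. In the latter group, each element outside $SO(2)^2$ is an involution inverting $SO(2)^2$. The group $P\cap SO(2)^2$ is cyclic because it omits $-1$. So $P$ is again dihedral.

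By the Gorenstein--Walter theorem \cite{GW65}, $G$ is $A_7$ or $\PSL_2(q)$ with $q=p^f\ge5$ odd. Since $A_7$ contains $A_6\cong\PSL_2(9)$, it suffices to rule out $f\ge2$.

Suppose then that $f\ge2$, and now let $P\cong\FF_q$ be a Sylow $p$-subgroup. As $P$ embeds in $O(n)$, we have $f=2$ and $n=4$. The representation $V$ is a sum of two planes, with distinct kernels $K_1,K_2$. These are the only subgroups of order $p$ on which $d$ is nonzero, so they are permuted by $N_G(P)$. This group acts on $P$ through the squares in $\FF_q^\times$, and its orbits on subgroups of order $p$ have size $(p+1)/2$. Hence $p=3$.

A square root $i$ of $-1$ in $\FF_9$ is a square, and multiplication by $i$ swaps $K_1$ and $K_2$. Since $i^2=-1$, it sends $u_{K_1}u_{K_2}$ to $-u_{K_1}u_{K_2}$. On the other hand $d(P)=0$, so by \eqref{BOREL EQ} the Euler class of the sphere is a nonzero multiple of $u_{K_1}u_{K_2}$ modulo nilpotents. As the action is oriented, this class is restricted from $BG$ and must be invariant. This is a contradiction.

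So $q$ is prime. If $n=3$, Lemma \ref{SIGN LEM} gives $(q-1)/2\le2$, that is, $q=5$.
\end{proof}

\begin{proposition}\label{THREE PROP}
The finite groups that act faithfully on $E_3$ have the Jordan property.
\end{proposition}

\begin{proof}
We use the following theorem of Mundet i Riera and Turull \cite{MT15}, which relies on the classification of finite simple groups. Consider a class of finite groups closed under subgroups. If its members of order divisible by at most two primes have abelian subgroups of bounded index and bounded rank, then the class has the Jordan property. By Burnside's theorem it is thus enough to bound these quantities for a solvable group $G$ acting faithfully on $E_3$.

By Theorem \ref{SMITH THM}, the Sylow subgroups of $G$ embed in $O(3)$. So those of odd order are cyclic. Each $2$-subgroup is generated by three elements, and has an abelian subgroup of index at most $2$ and rank at most $2$. Write the Fitting subgroup as $F=F_2\times F'$, with $F_2$ a $2$-group and $F'$ cyclic of odd order.

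For odd $p$, the $p$-part of $F'$ is centralized by the Sylow $p$-subgroups. So $G$ acts on it through a group of order prime to $p$, which lies in $\{\pm1\}$ by Lemma \ref{SIGN LEM}. The image of $G$ in $\Aut(F')$ is therefore an elementary abelian $2$-group, of order at most $8$. The image of $G$ in the automorphism group of the Frattini quotient of $F_2$ has order at most $|GL_3(\FF_2)|=168$.

Let $G_1$ be the intersection of the two kernels. An element of odd order in $G_1$ centralizes $F$. Since $C_G(F)\le F$ in a solvable group, it lies in $F'$. Thus $G_1$ is the product of $F'$ and a $2$-group. So $G$ has an abelian subgroup of rank at most $2$ and index at most $2\cdot8\cdot168$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JORDAN THM}]
Parts (i)--(iii) follow from Propositions \ref{PSL PROP} and \ref{SIMPLE PROP}, together with the inclusion $\PSL_2(5)\cong A_5\le SO(3)$. Simple groups of unbounded order have no proper subgroups of bounded index, so the Jordan property fails for $n\ge4$. It holds for $n=3$ by Proposition \ref{THREE PROP}.

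For $n\le2$ one has $\Aut(E_n)\simeq O(n)$, by inspection for $n=1$ and by \cite{Hor17} for $n=2$. A subgroup $G_0$ of index at most $2$ then acts through a map $BG_0\to BSO(n)$. Such a map comes from a homomorphism, because $H^2(G_0;\ZZ)\cong\mathrm{Hom}(G_0,SO(2))$. For a faithful action this homomorphism is injective, so $G_0$ is cyclic.
\end{proof}

\section{Tensor products preserve $p$-equivalences}\label{KEY SEC}

It remains to prove Lemma \ref{KEY LEM}. We regard pro-$p$ operads as presheaves of ordinary operads and tensor these pointwise. For a comparison with \cite{BH21}, see Remark \ref{BH REM}.

\subsection{The tensor product of one-colored operads}

By the comparison theorems \cite{CM13}, \cite{CHH18}, \cite{HM24}, we may identify $\Op$ with the $\infty$-category of $\infty$-operads equipped with a color to which all colors are equivalent. This is a coreflective subcategory of the $\infty$-operads under the trivial one, so its sifted colimits are computed in $\infty$-operads.

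The Boardman--Vogt tensor product of $\infty$-operads is symmetric monoidal and preserves colimits in each variable \cite[\S2.2.5]{Lur17}, \cite{BS23}. It thus induces a symmetric monoidal structure on $\Op$ that preserves sifted colimits. Call $\Q$ \emph{unital} if $\Q(0)\simeq*$. Tensor products of unital operads are unital \cite[Prop. 2.3.1.9]{Lur17}. The additivity theorem \cite[Thm. 5.1.2.2]{Lur17} says that taking products of little cubes induces an equivalence $E_a\otimes E_b\simeq E_{a+b}$.

\begin{lemma}\label{COLIM LEM}
For each $k$, the space $(\Q\otimes\R)(k)$ is naturally a colimit of finite products of the spaces $\Q(i)$ and $\R(j)$. The indexing $\infty$-category does not depend on $\Q,\R\in\Op$.
\end{lemma}

\begin{proof}
The functor $\Phi(\Q,\R)=(\Q\otimes\R)(k)$ preserves sifted colimits, and $\Op\times\Op$ is freely generated under sifted colimits by $\Psi\times\Psi$. So $\Phi$ is left Kan extended from $\Psi\times\Psi$. That is,
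\[
\Phi(\Q,\R)\simeq\colim_{(F,F',x)}\Map(F,\Q)\times\Map(F',\R),
\]
indexed by the opposite of the $\infty$-category of triples with $F,F'\in\Psi$ and $x\in\Phi(F,F')$. Each term is a finite product of the stated form.
\end{proof}

For unital $\Q,\R$ and binary operations $\alpha\in\Q(2)$, $\beta\in\R(2)$, the tensor product comes with a natural interchange homotopy $\alpha\circ(\beta,\beta)\simeq\beta\circ(\alpha,\alpha)$ between operations with inputs indexed by $\{1,2\}^2$. Inserting the constant at $(1,2)$ and $(2,1)$ gives a natural square
\begin{equation}\label{EH EQ}
\begin{tikzcd}
\Q(2)\times\R(2)\ar{r}\ar{d}&\Q(2)\times\R(1)^2\ar{d}\\
\R(2)\times\Q(1)^2\ar{r}&(\Q\otimes\R)(2).
\end{tikzcd}
\end{equation}
This is the usual Eckmann--Hilton homotopy, cf. \cite{SY19}.

\begin{lemma}\label{EH LEM}
For $\Q=E_a$ and $\R=E_b$, the square \eqref{EH EQ} is a pushout.
\end{lemma}

\begin{proof}
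Using little cubes and additivity, the square commutes strictly, with bottom right corner $E_{a+b}(2)$. Taking the difference of the centers of the two cubes maps it, by objectwise equivalences, to the square of inclusions for the open cover of $\RR^{a+b}\setminus0$ by $(\RR^a\setminus0)\times\RR^b$ and $\RR^a\times(\RR^b\setminus0)$.
\end{proof}

\subsection{Proof of the key lemma}

Let $\mathcal C\subset\pS$ be the full subcategory on the finite products of the objects $\widehat E_2(k)$, and let $\mathcal P(\mathcal C)$ be its $\infty$-category of presheaves of spaces. Let
\[
L\colon\mathcal P(\mathcal C)\rightleftarrows\pS\colon y
\]
be the colimit preserving extension of the inclusion, together with its right adjoint. For a constant presheaf $\underline X$ one has $L\underline X\simeq\widehat X$. Call a map of presheaves a \emph{$p$-equivalence} if $L$ inverts it.

\begin{lemma}\label{PEQ LEM}
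The $p$-equivalences are closed under colimits and finite products.
\end{lemma}

\begin{proof}
The claim about colimits is clear. Let $C_*$ be the colimit preserving functor from $\mathcal P(\mathcal C)$ to $\FF_p$-chain complexes that sends $X\in\mathcal C$ to the dual of $C^*X$. Objects of $\mathcal C$ have finite dimensional cohomology, so $C^*(LF)$ is the dual of $C_*F$ for every presheaf $F$. Hence the $p$-equivalences are exactly the maps inverted by $C_*$.

The functors $C_*(F\times F')$ and $C_*F\otimes C_*F'$ preserve colimits in each variable, and they agree on $\mathcal C\times\mathcal C$ by the K\"unneth formula. So they are naturally equivalent, which gives the claim about products.
\end{proof}

\begin{proof}[Proof of Lemma \ref{KEY LEM}]
Give $\Op(\mathcal P(\mathcal C))\simeq\mathrm{Fun}(\mathcal C^{op},\Op)$ the pointwise tensor product. Let $\mathcal T$ consist of the pointwise unital $A$ that admit an aritywise $p$-equivalence $\underline{E_m}\to A$ for some $m\ge1$. For such an $A$, Lemma \ref{PEQ LEM} shows that the functor $LA\colon\Psi^{op}\to\pS$ is equivalent to $\widehat E_m$. In particular it is an operad, and it determines $m$.

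By Lemmas \ref{COLIM LEM} and \ref{PEQ LEM}, the tensor product preserves aritywise $p$-equivalences. So, for $A,B\in\mathcal T$ of dimensions $a,b$, we obtain a $p$-equivalence
\[
\underline{E_{a+b}}\simeq\underline{E_a}\otimes\underline{E_b}\to A\otimes B.
\]
Hence $A\otimes B\in\mathcal T$. Since each $\underline{E_m}$ lies in $\mathcal T$, this proves (i).

The counit $LyX\to X$ is an equivalence for $X\in\mathcal C$. By the triangle identity, the unit $\underline{E_2}\to y\widehat E_2$ is then a $p$-equivalence. Thus $y\widehat E_2\in\mathcal T$, and applying $y$ to an action gives the lift required in (ii).

For (iii), form \eqref{EH EQ} pointwise for $A$ and $B$. This square receives an objectwise $p$-equivalence from the constant square for $E_a$ and $E_b$. So $L$ sends it to a pushout, by Lemma \ref{EH LEM}. The same comparison shows that $L$ preserves the products that occur in it. Since $LA(1)\simeq LB(1)\simeq*$, the resulting natural pushout exhibits $L(A\otimes B)(2)$ as the join $LA(2)*LB(2)$.
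\end{proof}

\begin{remark}\label{BH REM}
Boavida de Brito and Horel \cite{BH21} prove a completed additivity theorem using the box product of configuration categories, and let $\mathrm{GT}_p$ act on one factor $E_2$. The presheaf formulation above supplies the symmetric monoidal structure needed for tensor induction in Proposition \ref{LOCAL PROP}. It also allows independent symmetries on several factors, which is what makes the resulting actions oriented and hence lets them be glued to actions on $E_n$.
\end{remark}

\end{document}
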